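# The minimum number of faces of a polytope with few vertices and few facets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $3\le s,t\le d+1$ and all $k$, we determine the minimum number of $k$-faces of a $d$-polytope with $d+s$ vertices and $d+t$ facets. When $\max(s,t)\ge5$, we classify the minimisers and prove a gap between them and all other polytopes. The case $t=3$, $s\le d$ is due to Pineda-Villavicencio, Wang and Yost. Our method also strengthens the lower bound theorem of Pineda-Villavicencio and Wang for polytopes with up to $3d-1$ vertices.

## 1. Introduction

Let $f_k(P)$ be the number of $k$-faces of a convex $d$-polytope $P$.

### Previous results

Let $1\le k\le d-2$. Proving a conjecture of Grünbaum [2, §10.2], Xue [8] showed that a $d$-polytope with $d+s\le 2d$ vertices satisfies
$$f_k\ge\binom{d+1}{k+1}+\binom d{k+1}-\binom{d+1-s}{k+1}.$$
For $s\ge2$ the minimisers have $d+2$ facets.

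For $3\le s\le d$ and at least $d+3$ facets, Pineda-Villavicencio, Wang and Yost [5] proved the sharp bound
$$f_k\ge\zeta_k:=\binom{d+1}{k+1}+\binom d{k+1}+\binom{d-1}{k}-\binom{d+2-s}{k+1}$$
and found the minimisers. They take larger numbers of facets into account only for $s=2$, where all polytopes are explicitly known.

For $2d+\ell$ vertices, $1\le\ell\le d-1$, and at least $d+3$ facets, Pineda-Villavicencio and Wang [4] proved the sharp bound
$$f_k\ge\eta_k:=\binom{d+1}{k+1}+2\binom d{k+1}-\binom{d-\ell}{k+1},$$
and showed that equality forces exactly $d+3$ facets. The cases $\ell=1$ and $\ell=2$ were settled earlier, in [6, 9] and [3] respectively.

### New results

Define
$$\Lambda_k(d,s,t)=2\binom{d+1}{k+1}-\binom{d+2-s}{k+1}-\binom{d+2-t}{d-k}.$$
For $A,B\subseteq[d]=\{1,\dots,d\}$ with $|A|,|B|\ge2$, let
$$Q_d(A,B)=\Big\{(y,h)\in\mathbb R^d\times\mathbb R:\ y\ge0,\ \sum_{j=1}^d y_j=1,\ -\min_{j\in B}y_j\le h\le\sum_{j\in A}y_j\Big\}.$$

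**Theorem A.** *Let $d\ge3$ and $3\le s,t\le d+1$. Every $d$-polytope $P$ with at least $d+s$ vertices and at least $d+t$ facets satisfies*
$$f_k(P)\ge\Lambda_k(d,s,t)\qquad(0\le k\le d-1).$$
*If $|A|=s-1$, $|B|=t-1$ and $A\cap B\ne\emptyset$, then $Q_d(A,B)$ has exactly $d+s$ vertices and $d+t$ facets, and attains the bound for every $k$.*

**Theorem B.** *Let $3\le s,t\le d+1$ with $\max(s,t)\ge5$. Let $P$ be a $d$-polytope with exactly $d+s$ vertices and $d+t$ facets. Then either $P$ is combinatorially equivalent to some $Q_d(A,B)$ with $|A|=s-1$ and $|B|=t-1$, or*
$$f_k(P)\ge\Lambda_k(d,s,t)+\binom{d-3}{k-1}\qquad\text{for all }1\le k\le d-2.$$
*The polytope $Q_d(A,B)$ attains $\Lambda_k$ if and only if $A\cap B\neq\emptyset$, or $k\le t-3$, or $k\ge d+2-s$.*

**Theorem C.** *Let $d\ge3$, $1\le\ell\le d-1$ and $3\le t\le d+1$. Every $d$-polytope $P$ with at least $2d+\ell$ vertices and at least $d+t$ facets satisfies*
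$$f_k(P)\ge\eta_k+\binom{d-1}{d-k}-\binom{d+2-t}{d-k}\qquad(1\le k\le d-2).$$

We have $\Lambda_k(d,s,3)=\zeta_k$, so the case $t=3$ of Theorems A and C gives the bounds of [5] and [4]. For every $t\ge4$, our bounds exceed theirs by at least $\binom{d-2}{k-1}>0$. The proofs do not use those results.

We do not claim that Theorem C is sharp when $\ell\ge2$ and $t\ge4$. The hypothesis $\max(s,t)\ge5$ in Theorem B cannot be dropped: for example, multifold pyramids over a hexagon are further minimisers for $s=t=4$.

As in [5], we split the faces into those in a facet $G$, those containing a vertex $v\notin G$, and the rest. The main new idea is to decompose the rest into blocks that account for vertices and facets simultaneously.

## 2. Preliminaries

We identify faces with their vertex sets. For a $d$-polytope $P$ put
$$a(P)=f_0-d-1,\qquad b(P)=f_{d-1}-d-1.$$
A vertex and a facet *miss* each other if they are not incident. The *cofacet* $C_G$ is the set of vertices missing the facet $G$. Put $p(G)=|C_G|-1$, and let $q(v)+1$ be the number of facets missing the vertex $v$. Writing $P/v$ for the vertex figure, we have
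$$a(G)=a(P)-p(G),\qquad b(P/v)=b(P)-q(v).$$

We regard vertices as vectors in $\mathbb R^{d+1}$ and facet inequalities as linear functionals. Call $P$ *irreducible* if it is not the join of two nonempty faces. It is then not a pyramid, so every $p(G)$ and every $q(v)$ is at least 1. Multifold pyramids may be 0-fold.

We use the following standard facts [2, 10].

* **(F1)** The vertices outside a proper face induce a connected graph. Dually, the facets missing a vertex are connected under adjacency.
* **(F2)** If $b(P)=1$, then $P$ is a multifold pyramid over a product of simplices $T(m)\times T(m')$, and $a(P)=mm'$.
* **(F3)** A Gale transform assigns to the vertices $v$ vectors $\bar v$ spanning $\mathbb R^{a(P)}$, which may be positively rescaled. The cofacets are exactly its positive circuits, and apexes correspond to zero vectors. The vectors $\bar v$, $v\in G$, taken modulo the span of $\{\bar c:c\in C_G\}$, form a Gale transform of the facet $G$.
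* **(F4)** If the vertex set splits into two nonempty parts whose linear spans meet only in $0$, then $P$ is a join.

In particular, (F4) applies if $X$ is a proper face of positive dimension and every cofacet of $X$ is a cofacet of $P$. Indeed, the corresponding functionals vanish on all vertices outside $X$ and have no common nonzero root in the span of $X$.

### Face polynomials

Let $x$ be a variable and $z=1-x$. The monomials $x^kz^{e-k}$, $0\le k\le e$, form a basis of the polynomials of degree at most $e$. Write $f\succeq_e g$, or "$f$ dominates $g$", if $f-g$ is a nonnegative combination of them.

Since $x+z=1$, the relation $\succeq_e$ implies $\succeq_{e+1}$. If $f\succeq_e0$ and $g\succeq_{e'}0$, then $fg\succeq_{e+e'}0$. Also $1\succeq_e z\succeq_e\dots\succeq_e z^e$, and likewise for $x$. For $i+j\le e$,
$$\text{the coefficient of }x^kz^{e-k}\text{ in }x^iz^j\text{ is }\binom{e-i-j}{k-i}.\tag{1}$$

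With $f_{-1}=f_d=1$, define
$$F_P=\sum_{k=-1}^df_kx^{k+1}z^{d-k},\qquad E_P=\sum_{k=0}^{d-1}\left[f_k-\binom{d+1}{k+1}\right]x^kz^{d-1-k}.$$
Then $F_P=1+xzE_P$ and $E_P\succeq_{d-1}0$. Duality interchanges $x$ with $z$, and $a$ with $b$. Under joins, $F$ is multiplicative and $a,b$ are additive. In particular, taking a pyramid changes none of $E,a,b$.

For $e\ge1$ and $m\ge0$ put
$$r_e(m)=\sum_{j=1}^mz^{\min(j,e)},\qquad \tau_e(m)=\sum_{j=1}^mx^{\min(j,e)},$$
$$\sigma_e(m)=\begin{cases}r_e(m),&m\le e-1,\\ r_e(e-1)+r_e(m-e+1),&m\ge e-1.\end{cases}$$
Thus $\sigma_e(m)$ is the sum of the first $m$ terms of the sequence
$$z,\dots,z^{e-1},\ z,\dots,z^{e-1},\ z^e,z^e,\dots,$$
and $\sigma_e(m)\succeq_e r_e(m)$. An omitted subscript is always $e$.

**Lemma 1.**

(a) *$\sigma(m)+\sigma(n)\succeq\sigma(m+n)$, and likewise for $\tau$.*

(b) *For $e\ge2$, $\sigma_{e-1}(m)\succeq\sigma(m)$, and likewise for $\tau$.*

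(c) *Let $e\ge2$ and $m\ge1$. If $n\ge1$ or $m\le e-1$, then*
$$z+z\sigma_{e-1}(m-1)+\sigma(n)\succeq\sigma(m+n).$$

*Proof.* The statements about $\tau$ hold term by term.

Call $z+\dots+z^\alpha$, where $0\le\alpha\le e-1$, a *string* of length $\alpha$. Any sum of strings of total length $m$ dominates $\sigma(m)$. Indeed, while two strings have lengths $0<\beta\le\alpha<e-1$, replace the last term $z^\beta$ of the shorter by $z^{\alpha+1}$. We end with strings of length $e-1$ and at most one other, and these dominate $\sigma(m)$ term by term.

For $m\le2e-2$, both $\sigma_e(m)$ and $\sigma_{e-1}(m)$ are sums of strings. This proves (a) for $m,n\le2e-2$ and (b) for $m\le2e-2$. The other cases follow because all later terms of $\sigma_e$ equal $z^e$, the smallest possible term.

In (c), if $m\le e-1$, then $z+z\sigma_{e-1}(m-1)=\sigma(m)$ and (a) applies. Otherwise $n\ge1$, and with $\beta=m-e+1$ the left side dominates
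$$r(e-1)+r(n)+\sum_{j=1}^{\beta}z^{\min(j+1,e)}\succeq r(e-1)+r(n+\beta)=\sigma(m+n).\qquad\square$$

For $1\le\gamma\le\min(a,b)$ put
$$\Psi^\gamma(a,b)=\gamma+\sigma(a-\gamma)+\tau(b-\gamma).$$
Lemma 1(a) and the identity $\sigma(1)+\tau(1)=1$ give
$$\Psi^\gamma(a,b)+\Psi^{\gamma'}(a',b')\succeq\Psi^{\gamma+\gamma'}(a+a',b+b'),\qquad \Psi^{\gamma+1}(a,b)\succeq\Psi^\gamma(a,b).\tag{2}$$

## 3. The examples

Let $a=|A|$ and $b=|B|$. Put $\varepsilon=1$ if $A\cap B=\emptyset$, and $\varepsilon=0$ otherwise. We claim that
$$F_{Q_d(A,B)}=2-z^a-x^b+\varepsilon z^ax^b.\tag{3}$$

Drop the equation $\sum y_j=1$ to obtain a pointed $(d+1)$-dimensional cone. A face of this cone of dimension $n$ contributes $x^nz^{d+1-n}$. Classify the points of the cone by their tight inequalities, and let $I$ be the support of $y$.

The two bounds on $h$ coincide exactly when $I\cap A=\emptyset$ and $B\not\subseteq I$. Call such $I$ *degenerate*. The sum of $x^{|I|}z^{d-|I|}$ over degenerate $I$ is $\delta=z^a-\varepsilon z^ax^b$. There are four kinds of faces.

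* The upper bound is tight. Each $I$ gives one face, of dimension $|I|$. These contribute $z$.
* Neither bound is tight. Each nondegenerate $I$ gives one face, of dimension $|I|+1$. These contribute $x(1-\delta)$.
* Only the lower bound is tight, and $B\not\subseteq I$. Each such nondegenerate $I$ gives one face, of dimension $|I|$. These contribute $z(1-x^b-\delta)$.
* Only the lower bound is tight, and $B\subseteq I$. There is one face, of dimension $|I|-|B'|+1$, for each such $I$ and each nonempty set $B'\subseteq B$ of indices attaining the minimum. These contribute $x(1-x^b)$.

Adding the four contributions proves (3). With $s=a+1$ and $t=b+1$, equation (1) gives
$$f_k(Q_d(A,B))=\Lambda_k(d,s,t)+\varepsilon\binom{d+3-s-t}{k+2-t},$$
where the last term is absent if $\varepsilon=0$. In particular, there are $d+s$ vertices and $d+t$ facets. This proves the last sentences of Theorems A and B.

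Writing $\mathbf 1_I$ for an indicator vector, the extreme rays of the cone are
$$u_j=(\mathbf 1_{\{j\}},0)\ \ (j\in[d]),\qquad v_j=(\mathbf 1_{\{j\}},1)\ \ (j\in A),\qquad w=(\mathbf 1_B,-1).$$
The cofacets are therefore
$$\begin{aligned}
&\{v_i:i\in A\}\cup\{u_j\}&&(j\in B),\\
&\{u_j\}\cup\{v_j\text{ if }j\in A\}\cup\{w\text{ if }j\in B\}&&(j\in[d]),\\
&\{u_i:i\in A\}\cup\{w\}.
\end{aligned}\tag{4}$$
This list shows that the dual of $Q_d(A,B)$ is $Q_d(B,A)$, and that the pyramid over $Q_d(A,B)$ is $Q_{d+1}(A,B)$.

## 4. Counting faces in blocks

For a set $S$ of vertices of an $e$-polytope $Q$, where $e\ge1$, put
$$N_Q(S)=\sum_{Y\cap S\ne\emptyset}x^{\dim Y}z^{e-\dim Y},$$
summed over faces $Y$, including $Q$ itself. Note that $N_Q(\{u\})=F_{Q/u}\succeq1$.

Part (a) of the next lemma is Xue's counting argument [8, Prop. 3.1]. Part (b) is an estimate of Kruskal–Katona type; compare [1, 7].

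**Lemma 2.** *Let $u\in S$ and $|S|=p$.*

(a) *$N_Q(S)-N_Q(S-u)\succeq z^{\min(p-1,e)}$. Hence $N_Q(S)\succeq F_{Q/u}+r(p-1)\succeq1+r(p-1)$.*

(b) *If $S$ is not the whole vertex set, then $N_Q(S)\succeq1+\sigma(p-1)$.*

*Proof.* (a) Starting from $Q$, repeatedly pass to a facet that contains $u$ and misses a remaining vertex of $S-u$. We reach a face $X$ of codimension $c\le\min(p-1,e)$ with $X\cap S=\{u\}$. Its faces through $u$ contribute at least $z^c$. For the second assertion, add the vertices of $S$ one at a time, starting with $u$.

(b) We use induction on $e$ and $p$. For $p\le e$, use (a). Let $p>e$, so that $e\ge2$. Choose an edge joining a vertex $u_0\in S$ to a vertex outside $S$.

Some facet $J$ through this edge misses at least two vertices of $S$. Otherwise, for each $u'\in S-u_0$ there is a facet through the edge missing $u'$ and no other vertex of $S$. Intersecting these $p-1\ge e$ facets in turn lowers the dimension each time, which is impossible because they all contain the edge.

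Let $m=|S\cap J|$. By induction and Lemma 1(c),
$$\begin{aligned}N_Q(S)&\succeq zN_J(S\cap J)+N_Q(S\setminus J)\\&\succeq z+z\sigma_{e-1}(m-1)+1+\sigma(p-m-1)\succeq1+\sigma(p-1).\qquad\square\end{aligned}$$

From now on, $P$ is a $d$-polytope and $e=d-1$. For a set $U$ of vertices and a set $\mathcal H$ of facets, let $\rho(U,\mathcal H)$ be the sum of $x^{\dim Y}z^{e-\dim Y}$ over the faces $Y$ that meet $U$ and lie in some member of $\mathcal H$.

Call $(U,\mathcal H)$ a *block* if both sets are nonempty and $U$ is a proper subset of every member of $\mathcal H$. Its *type* is $\min(|U|,|\mathcal H|,2)$.

**Lemma 3.** *A block of type $\gamma$ with $|U|=p$ and $|\mathcal H|=q$ satisfies $\rho(U,\mathcal H)\succeq\Psi^\gamma(p,q)$.*

*Proof.* For $q=1$ this is Lemma 2(b). For $p=1$ it is Lemma 2(a), applied in a facet of the dual polytope.

Let $p,q\ge2$. Put $X=\bigcap\mathcal H$ and $m=\dim X$, so that $1\le m\le e-1$.

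For faces $Y'\subseteq X\subseteq Y''$ there is a face $Y$ with
$$Y\cap X=Y',\qquad Y\vee X=Y'',\qquad\dim Y=\dim Y'+\dim Y''-m,$$
where $\vee$ is the join in the face lattice. To construct it, take a saturated chain $X=X_0\subset\dots\subset X_n=Y''$ and put $Y_0=Y'$. Choose $Y_i\subseteq X_i$ covering $Y_{i-1}$ and not contained in $X_{i-1}$. This is possible because intervals of the face lattice are atomic. Then $Y_i\cap X_{i-1}=Y_{i-1}$ and $Y_i\vee X_{i-1}=X_i$, so $Y=Y_n$ works.

Distinct pairs $(Y',Y'')$ give distinct faces $Y$. If $Y'$ meets $U$ and $Y''$ lies in a member of $\mathcal H$, then $Y$ is counted by $\rho$. Hence $\rho\succeq MM'$. Here $M=N_X(U)$, and $M'$ is $N_{X^*}(\mathcal H)$ with $x$ and $z$ interchanged, where $X^*$ is the $(e-m)$-face dual to $X$.

Put $i=\min(p-1,m)$ and $j=\min(q-1,e-m)$. By Lemma 2(a),
$$(M-1)(M'-1)\succeq(z+\dots+z^i)(x+\dots+x^j)=(1-z^i)(1-x^j).$$
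Thus $MM'\succeq(M-z^i)+(M'-x^j)$. For $u\in U$, the set $U-u$ is a proper subset of $X$. So Lemmas 2 and 1(b) give
$$M-z^i\succeq N_X(U-u)\succeq1+\sigma(p-2).$$
Similarly, $M'-x^j\succeq1+\tau(q-2)$. $\square$

Now let $d\ge3$, let $G$ be a facet, and let $v\notin G$ be a vertex. Put $p=p(G)$ and $q=q(v)$, and suppose $p\ge1$. Let $U=C_G-v$, and let $\mathcal H$ consist of the $q$ facets other than $G$ that miss $v$.

The polynomial $\rho=\rho(U,\mathcal H)$ counts exactly the faces that neither lie in $G$ nor contain $v$. Hence $F_P=zF_G+xF_{P/v}+xz\rho$, that is,
$$E_P=zE_G+xE_{P/v}+\rho.\tag{5}$$

**The block decomposition.** Every vertex of $U$ lies in a member of $\mathcal H$, and every member of $\mathcal H$ meets $U$. Start with $U'=U$, and call $H\cap U'$ the *trace* of $H\in\mathcal H$. While $U'\ne\emptyset$, repeat the following for $i=1,2,\dots$

1. Choose an inclusion-minimal nonempty trace $U_i$ that is not the vertex set of a facet.
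2. Let $\mathcal H_i$ consist of the members of $\mathcal H$ with this trace.
3. Replace $U'$ by $U'\setminus U_i$.

The choice in step 1 is always possible. By (F1), some edge joins $U'$ to a vertex outside $U'\cup\{v\}$. A facet $H$ through this edge that misses $v$ belongs to $\mathcal H$. Any minimal nonempty trace inside $H\cap U'$ is a proper subset of $H$, so it is not a facet.

By minimality, a member of $\mathcal H$ keeps a nonempty trace until it is placed in some $\mathcal H_i$. Thus the blocks $(U_i,\mathcal H_i)$ partition both $U$ and $\mathcal H$. Members of $\mathcal H_i$ are disjoint from $U_j$ for $j>i$, so no face is counted for two blocks. If $\gamma$ is the sum of the types, then Lemma 3 and (2) give
$$\rho\succeq\sum_i\rho(U_i,\mathcal H_i)\succeq\Psi^\gamma(p,q).\tag{6}$$
In particular, $\rho\succeq\Psi^1(p,q)$. If $p,q\ge2$, then either there are several blocks or the only block has type 2. Hence
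$$\rho\succeq\Psi^2(p,q)\qquad\text{if }p,q\ge2.\tag{7}$$

## 5. The lower bounds

We first find a pair $(v,G)$ to which (7) applies.

**Lemma 4.** *Let $P$ be irreducible with $a(P),b(P)\ge2$, and let $\mu=\max_Gp(G)$.*

(a) *We have $\mu\ge2$, and some facet $G$ with $p(G)=\mu$ misses a vertex $v$ with $q(v)\ge2$.*

(b) *If $\mu=2$, then every facet $G$ with $b(G)=1$ is a multifold pyramid over $T(1)\times T(m)$ with $m\le2$.*

*Proof.* (a) Take a Gale transform of the dual polytope. It assigns to the facets $H$ nonzero vectors $\bar H$ spanning $\mathbb R^{b(P)}$. Its positive circuits are the sets of facets missing a vertex.

Let $p(G)=\mu$, and suppose $q(v)=1$ for all $v\notin G$. The positive circuits through $G$ are then $\{G,H_0\},\dots,\{G,H_\mu\}$, and each $\bar H_j$ is a negative multiple of $\bar G$. Let $L$ be the line spanned by $\bar G$. Since $b(P)\ge2$, some vector lies outside $L$.

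Suppose every positive circuit lies in $L$ or is disjoint from $L$. This splits the vertices into two nonempty classes such that every facet contains one of the classes. Every facet functional then vanishes on the intersection of their spans. By (F4), this contradicts irreducibility.

So some positive circuit $D$ has a member in $L$ and a member $J$ outside $L$. Then $|D|\ge3$, and exactly one member of $D$ lies in $L$. That member is not a positive multiple of $\bar G$, since replacing it by $G$ would give a further circuit through $G$. It can therefore be replaced by any of $H_0,\dots,H_\mu$. Thus $J$ lies in $\mu+1$ positive circuits of size at least 3, and $J$ is the required facet.

In particular, some vertex has $q\ge2$. The same conclusion for the dual polytope gives $\mu\ge2$.

(b) Every cofacet of $G$ is contained in a cofacet of $P$, and these have at most three elements. So $m,m'\le2$ in (F2). If $m=m'=2$, then all cofacets of the face $T(2)\times T(2)$ are cofacets of $P$, and $P$ is a join by (F4). $\square$

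**Proposition 5.** *Let $P$ be a $d$-polytope other than a simplex, with $a=a(P)$ and $b=b(P)$.*

(i) *$E_P\succeq1+\sigma(a-1)$, and hence by duality $E_P\succeq1+\tau(b-1)$.*

(ii) *If $a,b\ge2$, then $E_P\succeq\Psi^2(a,b)$.*

By (2), the two parts together imply $E_P\succeq\Psi^1(a,b)$.

*Proof.* We use induction on $d$. For polygons, $E_P=a=b$ and both parts hold. Let $d\ge3$.

(i) Choose $G$ with $p=p(G)$ maximal, so that $p\ge1$, and choose any $v\notin G$. By (5) and (6),
$$E_P\succeq zE_G+1+\sigma(p-1).$$
This suffices if $a=p$. Otherwise, apply induction to $G$ and use Lemma 1(c) with $m=a-p$ and $n=p-1$.

The hypothesis of that lemma holds even when $p=1$. In that case every cofacet of every face has at most two elements. Counting along a flag gives $f_0\le2d$, so $m\le e-1$.

(ii) Suppose first that $P$ is the join of $P_1$ and $P_2$. If one factor is a simplex, use induction and Lemma 1(b). If neither is, then induction, Lemma 1(b) and (2) give
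$$E_P=E_{P_1}+E_{P_2}+xzE_{P_1}E_{P_2}\succeq\Psi^2(a,b)+xz.\tag{8}$$

Now let $P$ be irreducible, and choose $(v,G)$ by Lemma 4(a). Part (i) gives $xE_{P/v}\succeq\tau(b-q)$, and this is trivial if $b=q$. By (5), (7) and Lemma 1(a),
$$E_P\succeq zE_G+\rho+\tau(b-q)\succeq2+\big[zE_G+\sigma(p-2)\big]+\tau(b-2).\tag{9}$$

It remains to show that the bracket dominates $\sigma(a-2)$. Put $m=a(G)=a-p$. The case $m=0$ is trivial. If $m\ge1$, and either $p\ge3$ or $m\le e-1$, use (i) for $G$ and Lemma 1(c).

In the remaining case, $p=\mu=2$ and $m\ge e\ge2$. The $e$-polytope $G$ cannot have the face $T(1)\times T(m)$, so $b(G)\ge2$ by Lemma 4(b). Induction and Lemma 1(c) now give
$$zE_G\succeq z+z\sigma_{e-1}(m-2)+\sigma(1)\succeq\sigma(m).\qquad\square$$

**Proof of Theorems A and C.** The polynomial $\Psi^2(a,b)$ increases with $a$ and $b$. So Proposition 5 gives, under the hypotheses of Theorems A and C respectively,
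$$E_P\succeq\sum_{j=0}^{s-3}z^j+\sum_{j=0}^{t-3}x^j,\qquad E_P\succeq\sum_{j=0}^{d-2}z^j+\sum_{j=0}^{\ell-1}z^j+\sum_{j=1}^{t-3}x^j.$$
By (1), the coefficients of $x^kz^{d-1-k}$ in $\sum_{j=0}^{n-1}z^j$ and $\sum_{j=0}^{n-1}x^j$ are respectively
$$\binom d{k+1}-\binom{d-n}{k+1}\qquad\text{and}\qquad\binom d{d-k}-\binom{d-n}{d-k}.$$
Comparing coefficients gives both bounds. Sharpness in Theorem A was proved in Section 3. $\square$

## 6. The minimisers

For $2\le a,b\le d$ we have
$$\Psi^2(a,b)=\sum_{j=0}^{a-2}z^j+\sum_{j=0}^{b-2}x^j.$$
Call a $d$-polytope with $2\le a,b\le d$ *tight* if $E_P\succeq\Psi^2(a,b)+xz$ fails. This property is invariant under duality.

The coefficient of $x^kz^{d-1-k}$ in $xz$ is $\binom{d-3}{k-1}$. To prove Theorem B, it therefore suffices to show that every tight polytope $P$ with $a\ge4$ is some $Q_d(A,B)$.

### Step 0. Reduction to irreducible polytopes

By (8), $P$ is a multifold pyramid over an irreducible polytope $P'$ with the same $E,a,b$. Let $d'=\dim P'$.

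Suppose $a>d'$. Then $\sigma_{d'-1}(a-2)$ dominates $z+\dots+z^{a-2}$ term by term, and has at least two terms equal to $z$. The difference thus dominates $z-z^2=xz$. So Proposition 5 for $P'$ contradicts the tightness of $P$.

Hence $d'\ge a\ge4$, and the dual argument gives $b\le d'$. Therefore $P'$ is tight. Our family is closed under pyramids, so we may assume that $P$ is irreducible.

### Step 1. Consequences of tightness

Let $v\notin G$ be any pair with $p=p(G)\ge2$ and $q=q(v)\ge2$. Inequality (9) holds for every such pair. We claim the following.

* **(T1)** If $p\ge3$, then $G$ is a simplex.
* **(T2)** If $p=2$, then $b(G)=1$.
* **(T3)** Suppose $G$ is a simplex and a block decomposition for $(v,G)$ has several blocks. Then it has exactly two, both of type 1, and one of them has a single vertex. In a block $(U_i,\{H\})$, every vertex of $U_i$ is simple in $H$.

We use the termwise estimate
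$$\sigma(m)+\sigma(n)\succeq\sigma(m+n)+xz\qquad(m,n\ge1,\ m+n\le e-1).\tag{10}$$

If (T1) fails, the bracket in (9) dominates $\sigma(a-p)+\sigma(p-2)$. If (T2) fails, Proposition 5(ii) for $G$ shows that it dominates $\sigma(1)+\sigma(a-3)$. In both cases (10) contradicts tightness.

In (T3) we have $p=a$. It suffices to show that any failure gives $\rho\succeq\Psi^2(a,q)+xz$.

* If the types sum to at least 3, use (6) and
$$\Psi^3(a,q)-\Psi^2(a,q)=1-z^{a-2}-x^{q-2}\succeq xz.$$
* If there are two blocks of type 1, both with several vertices, use (10).
* If $u\in U_i$ is not simple in $H$, then $F_{H/u}\succeq1+xz$ by Proposition 5(i). Now use Lemma 2(a), noting that $r(|U_i|-1)=\sigma(|U_i|-1)$.

### Step 2. Some facet is a simplex

Take $G$ from Lemma 4(a). If $\mu\ge3$, use (T1). We show that $\mu=2$ is impossible.

Suppose $\mu=2$. By (T2) and Lemma 4(b), $a=4$ and $G$ is a multifold pyramid over a triangular prism. Let the triangles of the prism be $U=\{u_1,u_2,u_3\}$ and $V=\{v_1,v_2,v_3\}$, with $u_i$ adjacent to $v_i$. In a Gale transform of $P$, the cofacet $C_G=\{c_1,c_2,c_3\}$ spans a plane $W\subset\mathbb R^4$.

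Cofacets of $P$ have at most three elements. So $U$ and $V$ are cofacets of $P$, as is each $\{u_i,v_i\}$ together with at most one vertex of $C_G$. By (F3), each of $U,V$ spans a plane complementary to $W$. After positive rescaling,
$$\sum_i\bar u_i=0,\qquad\bar u_i+\bar v_i+y_i=0,$$
where each $y_i$ is zero or a positive multiple of some $\bar c_j$. Then $\sum\bar v_i\in W$, so $\sum\bar v_i=0$ and $\sum y_i=0$.

If all $y_i$ vanish, then $P$ is a join, by (F4) applied to the prism. Otherwise, since $C_G$ is a circuit, we may relabel and rescale so that $y_i=\bar c_i$. The nine vectors then form a $3\times3$ array with zero row and column sums that spans $\mathbb R^4$. This is a Gale transform of $T(2)\times T(2)$.

Since $b\ge2$, there is a tenth vertex $g$. It is an apex of $G$, so $\bar g\in W\setminus\{0\}$. The facet with cofacet $U$ thus has at least seven vertices that are not apexes, namely $V\cup C_G\cup\{g\}$. It is therefore not a multifold pyramid over a triangular prism. By (T2) and Lemma 4(b), each $u_i$ misses only two facets.

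However, $\bar g$ is a positive combination of one or two of the vectors $\bar c_i=-\bar u_i-\bar v_i$. This gives a third positive circuit through some $u_i$, a contradiction.

### Step 3. Some simplex facet and another facet miss three common vertices

Let $G$ be a simplex facet and $C=C_G$, so that $|C|=a+1\ge5$. For $g\in G$, let $H_g$ be the other facet through the ridge $G-g$. Its cofacet is $\{g\}\cup S_g$ with $\emptyset\ne S_g\subseteq C$. We are done unless $|S_g|\le2$ for all $g$, which we now assume.

Call the $b\ge2$ facets other than $G$ and the $H_g$ *far*. We claim that
$$\text{for each far facet }J,\text{ the sets }S_g\text{ with }g\in G\setminus J\text{ cover }C.\tag{11}$$
The functionals $h_G$ and $h_g$ of the facets $G$ and $H_g$ form a basis. Write the functional of $J$ as $\sum\omega_gh_g-\beta h_G$. Evaluating on $G$ shows that $\omega_g\ge0$, with $\omega_g>0$ exactly when $g\notin J$. Since a facet inequality is irredundant, $\beta>0$. Evaluating on $C$ now proves (11).

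*Case 1: all $S_g$ are singletons.* If $S_g=\{u\}$, then $\bar g$ is a negative multiple of $\bar u$. So choosing one such $g$ for each $u\in C$ gives a positive circuit. By (11), these circuits are exactly the cofacets of the far facets. They have $a+1$ elements, so the far facets are simplices. Since $b\ge2$, two of these circuits differ in only one element, and we are done.

*Case 2: $|S_g|=2$ for some $g$.* A vertex of $S_g$ misses $G$, $H_g$, and some facet containing the other vertex of $S_g$. So (T2) gives $b(H_g)=1$. Moreover, $a(H_g)=a-2$, and $C\setminus S_g$ is a cofacet of $H_g$ of size $a-1$. By (F2), $H_g$ is a multifold pyramid over the prism $T(1)\times T(a-2)$, and $C\setminus S_g$ is one end of this prism.

For $g'\ne g$, the face $H_g\cap H_{g'}$ contains $G-g-g'$ and a vertex of $C$. It is therefore a facet of $H_g$, with cofacet $\{g'\}\cup(S_{g'}\setminus S_g)$. From the structure of the prism, $|S_{g'}\setminus S_g|\le1$, and each $u\in C\setminus S_g$ lies in at most one $S_{g'}$.

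By (11), each $u\in C\setminus S_g$ lies in exactly one set $S_{g(u)}$. The $a-1\ge3$ vertices $g(u)$ are distinct, and every far facet misses all of them. Each also misses $H_{g(u)}$, so $q(g(u))\ge2$.

The inequality $|S_{g'}\setminus S_g|\le1$ holds for every two-element set $S_g$. Hence any cover of $C$ as in (11) has at least $a\ge4$ members. By (T1), every far facet is a simplex, and any two far facets have the required property.

### Step 4. A set of $a$ simple vertices

By Step 3, there are a simplex facet $G$ and a set $S=C_G\cap C_H$, with $H\ne G$ and $|S|\ge3$. Choose $S$ inclusion-maximal for this $G$.

Let $v\in S$. It misses $G$, $H$, and a facet through another vertex of $S$, so $q(v)\ge2$. For the pair $(v,G)$, the set $C_G\setminus S$ is a minimal trace with fewer than $d$ elements. We may therefore start a block decomposition with it.

By (T3), the second block has vertex set $S-v$ and a single facet $H^v$. Moreover, $|C_G\setminus S|=1$, so $|S|=a$. The facets of $P$ thus fall into three classes:

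* the family $\mathcal T$ of facets disjoint from $S$;
* the $a$ facets $H^v$, with $S\setminus H^v=\{v\}$;
* the family $\mathcal J$ of facets containing $S$.

Let $v,v'\in S$ be distinct. By (T3), $v'$ is simple in $H^v$. Every other facet through $v'$ contains $v$, so the only edge at $v'$ leaving $H^v$ is $v'v$. Hence all vertices of $S$ are simple in $P$. Each of them misses $b+1$ facets, so $|\mathcal T|=b$ and $|\mathcal J|=d+1-a$.

There are $d+1$ vertices outside $S$, and $G\in\mathcal T$ contains $d$ of them. So every member of $\mathcal T$ is a simplex $G_u$ with cofacet $S\cup\{u\}$. Here $u$ ranges over a set $\Delta$ of size $b$. Let $K$ be the set of the remaining $d+1-b$ vertices.

### Step 5. The remaining incidences

For $v\in S$ and $J\in\mathcal J$, let $n(v,J)$ be the other end of the unique edge at $v$ leaving $J$. It is the only vertex other than $v$ that lies in all facets through $v$ except $J$.

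Let $u\in\Delta$. By (F1), the cofacet $S\cup\{u\}$ is connected, so $u=n(v,J)$ for some $v$ and $J$. Thus $u$ misses exactly one member $J(u)$ of $\mathcal J$, and at most one $H^v$.

For $g\in K$ and $u\in\Delta$, let $H(g,u)$ be the other facet through the ridge $G_u-g$. It misses $g$, so it is not in $\mathcal T$. Its cofacet lies in $S\cup\{g,u\}$. By (F1), each $H^v$ is adjacent to a member of $\mathcal T$. The ridges $G_u-u'$ with $u'\in\Delta$ lie in two members of $\mathcal T$, so $H^v=H(g,u)$ for some $g,u$. Thus $H^v$ misses exactly one vertex of $K$ and at most one of $\Delta$.

Call $u\in\Delta$ and $v\in S$ *matched* if $u\notin H^v$. We have shown that this is a matching. Let $i$ be its size.

* If $v\in S$ is unmatched, then $H^v$ has cofacet $\{v,g_v\}$ with $g_v\in K$. Hence $H(g_v,u)=H^v$ for all $u$, and the $g_v$ are distinct.
* If $u\in\Delta$ is unmatched, then $u=n(v,J(u))$ for all $v\in S$. Hence $J(u)\ne J(u')$ for every other $u'\in\Delta$.

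Let $K'$ be $K$ with all the $g_v$ removed. Then $|K'|=d+1-a-b+i$ and $|\mathcal J|=b-i+|K'|$.

*The set $K'$ is nonempty.* Otherwise every $H(g,u)$ is an $H^v$ with $v$ unmatched, so $i=0$. The $d+1$ facets $H^v$ and $J(u)$ then each miss exactly one of the $d+1$ vertices of $S\cup\Delta$, a different one each time. Their inequalities confine $P$ to the simplex on $S\cup\Delta$, which is absurd.

*The set $K'$ has only one element.* Let $w\in K'$ and $u\in\Delta$. The cofacet of $H(w,u)$ is not $\{w\}$, because $P$ is not a pyramid. It is not $\{w,v\}$ with $v\in S$, by the definition of $K'$. So $H(w,u)$ misses $u$. If $u$ is unmatched, this forces $H(w,u)=J(u)$.

If $u$ is matched to $v$, then $H(w,u)=H^v$. Otherwise $J(u)$ would have cofacet $\{w,u\}$, and two of the $a\ge4$ vertices $n(v',J(u))$, $v'\in S$, would coincide. This common vertex would lie in every facet outside $\mathcal T$ except $J(u)$. It cannot be $u$, which is matched. It cannot be $w$, which would then miss only one facet.

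So $H(w,u)$ does not depend on $w$. Since it misses only one vertex of $K$, we conclude that $K'=\{w\}$ and $d=a+b-i$.

We now know the following cofacets:

* $S\cup\{u\}$ for $u\in\Delta$;
* $\{v,g_v\}$ for unmatched $v\in S$;
* $\{u,w\}$ for unmatched $u\in\Delta$;
* $\{u,v,w\}$ for each matched pair.

Exactly one facet $J^*\in\mathcal J$ remains. It misses every matched $u$, since it must be $J(u)$. It misses every $g_v$, since every vertex misses at least two facets. It contains all other vertices, except possibly $w$.

Suppose $w\in J^*$, so that $J^*$ has $d+1$ vertices. Choose $y\in J^*$ that is an unmatched vertex of $\Delta$ or a matched vertex of $S$. Some facet of $J^*$ contains $w$ but not $y$. By the list above, it must have the form $J^*\cap G_u$. But this face has at most $d+1-a<d-1$ vertices, a contradiction. So $J^*$ misses $w$.

Finally, index $S$ by a set $A$ and $\Delta$ by a set $B$, with $A\cup B=[d]$, so that exactly the matched pairs share an index. Write $S=\{v_j:j\in A\}$ and $\Delta=\{u_j:j\in B\}$, and put $u_j=g_{v_j}$ for $j\in A\setminus B$. The cofacets of $P$ are then exactly those in (4). Hence $P$ is combinatorially equivalent to $Q_d(A,B)$, which proves Theorem B. $\square$

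## References

1. A. Björner and G. Kalai, Extended Euler–Poincaré relations for cell complexes, in *Applied Geometry and Discrete Mathematics*, DIMACS Series 4, Amer. Math. Soc., 1991, 81–89.
2. B. Grünbaum, *Convex Polytopes*, 2nd ed., Springer, 2003.
3. G. Pineda-Villavicencio, A. Tritama, J. Wang and D. Yost, A lower bound theorem for $d$-polytopes with $2d+2$ vertices, *Electron. J. Combin.* 33(2) (2026), P2.26.
4. G. Pineda-Villavicencio and J. Wang, A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices, arXiv:2512.07456.
5. G. Pineda-Villavicencio, J. Wang and D. Yost, A refined lower bound theorem for $d$-polytopes with at most $2d$ vertices, arXiv:2501.13399.
6. G. Pineda-Villavicencio and D. Yost, A lower bound theorem for $d$-polytopes with $2d+1$ vertices, *SIAM J. Discrete Math.* 36 (2022), 2920–2941.
7. G. Wegner, Kruskal–Katona's theorem in generalized complexes, in *Finite and Infinite Sets*, Colloq. Math. Soc. János Bolyai 37, North-Holland, 1984.
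8. L. Xue, A proof of Grünbaum's lower bound conjecture for general polytopes, *Israel J. Math.* 245 (2021), 991–1000.
9. L. Xue, A lower bound theorem for strongly regular CW spheres with up to $2d+1$ vertices, *Discrete Comput. Geom.*, doi:10.1007/s00454-023-00553-6.
10. G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995.
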